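# Finite time blow-up for defocusing energy critical elastic waves in an isotropic medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that global regularity for defocusing energy critical wave systems in $3+1$ dimensions fails once elastic waves are allowed. For every isotropic medium, we construct a positive, rotation invariant potential, homogeneous of degree six, which couples finitely many elastic fields and one scalar field, and for which some smooth compactly supported data blow up in finite time. The solution concentrates a finite energy travelling wave, whose speed can be prescribed anywhere between the shear speed and the pressure speed.

## 1. Introduction

Let $\mathcal L=\mu\Delta+(1-\mu)\nabla\operatorname{div}$, $0<\mu<1$, be the Lamé operator on $\mathbb R^3$ with pressure speed $1$ and shear speed $\sqrt\mu$. We study the system
$$
\partial_{tt}\psi-\Delta\psi+\partial_\psi F(U)=0,\qquad \partial_{tt}u^A-\mathcal Lu^A+\nabla_{u^A}F(U)=0,\quad 1\le A\le m, \tag{1.1}
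$$
for $U=(\psi,u^1,\dots,u^m)\in\mathbb R\times(\mathbb R^3)^m$. Call $F$ *admissible* if it is smooth and positive away from the origin, homogeneous of degree $6$, and invariant under the simultaneous action of $O(3)$ on the $u^A$. We prove the following.

**Theorem 1.1.** *Let $0<\mu<1$, $\sqrt\mu<c<1$ and $v=ce_1$. There exist $m$ and an admissible $F$ with the following properties.*

1. *Equation (1.1) has a nonzero smooth travelling wave $Q_*(x-vt)$ with $|\partial^\alpha Q_*(y)|\lesssim_\alpha(1+|y|)^{-1-|\alpha|}$.*
2. *For some $T_0>0$, equation (1.1) has a smooth solution on $\{-T_0\le t<0,\ |x|\le|t|\}$ with $\psi(t,vt)=1/|t|$ and*
$$|t|\,U(t,vt+t^2y)\to Q_*(y)\quad\text{in } C^\infty_{loc}\text{ as }t\to0^-.$$

*Consequently there are $C_c^\infty$ initial data for which (1.1) has no global $C^2$ solution.*

For admissible $F$, the system is invariant under all Euclidean motions and under the scaling that preserves the energy
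$$
E=\int\frac{|\partial_tU|^2}2+\frac{|\nabla\psi|^2}2+\sum_A\Big(\frac\mu2|\nabla u^A|^2+\frac{1-\mu}2(\operatorname{div}u^A)^2\Big)+F(U)\,dx .
$$
So it is defocusing and energy critical. The solution in part 2 stays away from $U=0$, so $F$ can also be made smooth at the origin without affecting the blow-up.

When $\mu=1$, all fields obey the same wave operator, and smooth solutions are global by the theorems of Struwe, Grillakis and Shatah–Struwe [St, G, SS]. See [T] for the remark that these cover systems. The blow-up results for defocusing wave equations that we know of are all supercritical. Tao [T] treated systems with any power $p>5$, and scalar examples are in [SWZ1, SWZ2, CIP].

It is natural to ask whether the critical theory needs Lorentz invariance, or whether isotropy is enough. For scalar fields with different speeds, the multiplier $\partial_r+1/r$ still gives the Morawetz bound $\iint F(U)/|x|\lesssim E$, which suggests that isotropy suffices. The basic remaining case is elasticity. Global existence for small data is well studied there and for related multi-speed systems [Si, ST, A, KW], but we know of no answer to the large data question. Theorem 1.1 answers it in the negative for every Poisson ratio, both for regularity and for scattering.

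The range of speeds is sharp except possibly at $c=1$. Pairing the equation with $U$ excludes finite energy travelling waves for $c\le\sqrt\mu$, and finite speed of propagation excludes them for $c>1$.

The overall strategy is due to Tao [T]. One prescribes the field first, imposes the conservation laws with the Nash embedding theorem [N], and defines the potential last. Tao's solution is discretely self-similar, and its energy in the cone tends to zero. At the critical power we instead concentrate a soliton at scale $t^2\ll|t|$, as happens for the focusing equation [KST].

The soliton exists because an elastic field of fixed polarization $p$ sees the anisotropic form $\mu I+(1-\mu)p\otimes p$. Above the shear speed, these forms together can carry a stress that no Morawetz identity excludes. Rapidly oscillating fields in the core supply this stress, and we use them to balance energy, momentum and angular momentum exactly. Outside the core the elastic fields are pure pressure waves, so no shear wave is radiated although the core outruns the shear speed.

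The number $m$ is large, and the scalar field is used to keep $F$ positive along the tail of the soliton. The theorem does not decide the case of a single elastic field with nonlinearity $|u|^4u$.

Section 2 contains notation and three lemmas. Section 3 describes the explicit part of the solution, Section 4 solves the conservation laws, and Section 5 proves Theorem 1.1. Appendix A constructs the scalar field outside the core.

## 2. Some preliminary lemmas

For small $t<0$ put
$$
T=-t,\quad\lambda=T^2,\quad y=\frac{x-vt}\lambda,\quad s=\frac1{\log(1/T)},\quad\eta=\frac{d\lambda}{dt}=-2T,\quad\kappa=\lambda\frac{ds}{dt}=-Ts^2 .
$$
We take $0\le s\le s_0$, and decrease $s_0$ finitely many times. *Smooth* always means smooth in $(y,s)$ up to $s=0$. We write $f\equiv g$ if $(f-g)/\kappa$ is smooth.

We write $f=O_*(T^a)$ if every $(T\partial_T)^j\partial_y^\alpha f$ is $O(T^a)$, locally uniformly in $y$. Since $\partial_s=s^{-2}T\partial_T$, such an $f$ is smooth and flat at $s=0$ when $a>0$, and $f\equiv0$ when $a>1$.

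For a list $U$ of scalar and elastic fields, let $N=N[U]$ have components $(-\partial_{tt}+\Delta)\psi$ and $(-\partial_{tt}+\mathcal L)u^A$. Thus (1.1) reads $N=\nabla F(U)$. With $(a\wedge b)_{ki}=a_kb_i-a_ib_k$, define a spacetime one-form and an antisymmetric matrix by
$$
D[U]=N\cdot dU-\tfrac16\,d(N\cdot U),\qquad M[U]=\sum_Au^A\wedge N^A .
$$
Both are additive over the list. They vanish for solutions of (1.1), by Euler's identity and by the invariance of $F$.

Write $U=T^{-1}Q(y,s)$. Then $N=T^{-5}\mathcal N$, $D=T^{-6}\varphi$ and $M=T^{-6}\Omega$, where
$$
\varphi=\mathcal N\cdot dQ-\tfrac16\,d(\mathcal N\cdot Q),\qquad\Omega=\sum_AQ^A\wedge\mathcal N^A .
$$
We have $\partial_t(T^{-j}X)=T^{-j-2}\big(-v\cdot\nabla+T(2y\cdot\nabla+j)+\kappa\partial_s\big)X$. Hence, if $Q$ is smooth, so is $\mathcal N$, and
$$
\mathcal N\equiv LQ+4T\,v\cdot\nabla\Lambda Q,\qquad\Lambda=y\cdot\nabla+\tfrac12 . \tag{2.1}
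$$
Here $L$ is $\Delta-(v\cdot\nabla)^2$ on scalar fields and $\mathcal L-(v\cdot\nabla)^2$ on elastic fields.

Let $d=1-|y|^2/9$. Put $b=e^{-1/d}$ for $|y|<3$ and $b=0$ otherwise. Let $\mathcal A$ be the space of smooth $f(y,s)$ which vanish for $|y|\ge3$ and whose derivatives are all $O(b\,d^n)$ for every $n$. For $f\in\mathcal A$, the quotient $f/b$ is smooth on $\{|y|\le3\}$.

**Lemma 2.1.**

(i) *If $f\in\mathcal A$ and $\int fy^\alpha dy=0$ for $|\alpha|\le n$, then $f=\sum_{|\alpha|=n+1}\partial_y^\alpha f_\alpha$ with $f_\alpha\in\mathcal A$.*

(ii) *If $f\in\mathcal A^3$ and $\int f\cdot X\,dy=0$ for every conformal Killing field $X$ of $\mathbb R^3$, then $f_i=\partial_kR_{ki}$ for a symmetric trace-free $R$ with entries in $\mathcal A$.*

*Both solutions are linear in $f$ and are constructed for each $s$ separately.*

**Proof.** (i) Let $\zeta(y)$ be smooth, equal to $0$ for $|y|\le\frac12$ and to $1$ for $|y|\ge1$. The field $-\zeta\, y\int_1^\infty f(\sigma y,s)\sigma^2d\sigma$ has entries in $\mathcal A$, because $b\,d^n$ decreases along rays. Its divergence is $f$ for $|y|\ge1$. Using this $n+1$ times, we reduce to $f$ supported in the unit ball.

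Fix $g_0\in C_c^\infty(-1,1)$ with integral one. Every smooth function supported in $[-1,1]$ has the form $\sum_{j\le n}c_jg_0^{(j)}+G^{(n+1)}$ with $G$ supported in $[-1,1]$. Apply this in each variable. Then $f$ is a sum of derivatives of order $n+1$, plus $\sum_{|\alpha|\le n}c_\alpha\partial^\alpha(g_0\otimes g_0\otimes g_0)$. The moment conditions force $c_\alpha=0$.

(ii) Let $\mathcal KX$ be the trace-free symmetric part of $\nabla X$. The conformal Killing fields, which form $\ker\mathcal K$, are polynomials of degree at most two. On vector polynomials of degree at most two, the functional $X\mapsto\int f\cdot X$ factors through $\mathcal KX$. So, after subtracting the divergence of a symmetric trace-free polynomial times a bump function, we may assume that the moments of $f$ of order at most two vanish. By (i), $f$ is then a sum of third derivatives.

Since $\mathcal K$ is injective on homogeneous cubic fields, every third derivative of $X$ is a constant linear combination of second derivatives of $\mathcal KX$. Taking adjoints gives the claim. ∎

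Let $\mathcal P$ consist of the seven unit vectors $e_1,e_2,e_3,(e_1\pm e_2)/\sqrt2,(e_1\pm e_3)/\sqrt2$, and put $A_p=\mu I+(1-\mu)p\otimes p$. The next lemma is where we use $c>\sqrt\mu$.

**Lemma 2.2.** *On tuples $h=(h_p)_{p\in\mathcal P}$ of symmetric $3\times3$ matrices, the map*
$$\Pi h=\Big(\sum_ph_pv,\ \sum_p(A_p-v\otimes v)h_p\Big)$$
*is onto $\mathbb R^3\times\mathbb R^{3\times3}$. Moreover $\Pi h^*=(av,-I)$ for some $a\in\mathbb R$ and some positive definite $h_p^*$.*

**Proof.** A linear functional annihilating the range gives a matrix $B$ and a vector $\ell$ such that $BA_p+\ell\otimes v$ is antisymmetric for every $p$. Subtracting the cases $p=e_1$ and $p=e_2$ shows that $B\operatorname{diag}(1,-1,0)$ is antisymmetric. Hence $B_{11}=B_{22}=B_{31}=B_{32}=0$. Permuting the axes gives $B=0$, and then $\ell=0$.

Average $h$ over the signed permutations of $(x_2,x_3)$, which permute $\mathcal P$ up to sign. This turns $\Pi h$ into $(av,\operatorname{diag}(\alpha,\alpha',\alpha'))$. Here $\alpha$ is the $11$ entry of the original matrix, and $\alpha'$ is the mean of its $22$ and $33$ entries. A single rank-one matrix $h_p=\xi\otimes\xi$ gives:

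- $(\alpha,\alpha')=(1-c^2,0)$ for $(p,\xi)=(e_1,e_1)$;
- $(\alpha,\alpha')=(\mu-c^2,0)$ for $(p,\xi)=(e_2,e_1)$;
- $(\alpha,\alpha')=(0,\mu/2)$ for $(p,\xi)=(e_3,e_2)$;
- $2\alpha'=\mu\varepsilon^2-\frac{1-\mu}2\varepsilon(1-\varepsilon)<0$ for $p=(e_1+e_2)/\sqrt2$ and $\xi=e_1-\varepsilon e_2$, with $\varepsilon>0$ small.

These four vectors positively span $\mathbb R^2$. Starting from $h_p=I$, we add nonnegative multiples of these matrices to reach $(\alpha,\alpha')=(-1,-1)$, and then average. ∎

Let $g_p$ be the inverse metric on $\mathbb R^{1+3}$ with matrix $\operatorname{diag}(-1,A_p)$.

**Lemma 2.3.** *Let $\chi,\Phi$ be real functions, and let $W$ be the pair of elastic fields formed by the real and imaginary parts of $p\chi e^{i\Phi}$. Put $S^\nu_\sigma=\chi^2g_p^{\nu\tau}\partial_\tau\Phi\,\partial_\sigma\Phi$. Then*
$$
\begin{aligned}
N[W]\cdot W&=N[p\chi]\cdot p\chi-\operatorname{tr}S,\\
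D[W]&=D[p\chi]+\operatorname{div}S-\tfrac13d\operatorname{tr}S,\\
M[W]_{ki}&=M[p\chi]_{ki}-(S^k_i-S^i_k).
\end{aligned}
$$

**Proof.** For a scalar $w$ we have
$$p\cdot N[pw]=g_p^{\nu\tau}\partial_\nu\partial_\tau w,\qquad p\wedge N[pw]=(1-\mu)\,p\wedge\nabla(p\cdot\nabla w).$$
Substituting $w=\chi e^{i\Phi}$ gives the first and third identities. It also gives $N[W]\cdot dW=N[p\chi]\cdot d(p\chi)+\operatorname{div}S-\frac12d\operatorname{tr}S$, from which the second follows. ∎

## 3. The explicit fields

Let $\gamma=(1-c^2)^{-1/2}$ and $|y|_\gamma=|(\gamma y_1,y_2,y_3)|$. The reversed time and the radius in the Lorentz frame moving with velocity $v$ are
$$
\tilde T=\gamma(T+cx_1)=T(\gamma^{-1}+\gamma cTy_1),\qquad\tilde r=T^2|y|_\gamma .
$$
The cone $|x|\le T$ is the cone $\tilde r\le\tilde T$, and $\tilde T\approx T$ on it. The following lemma is proved in Appendix A.

**Lemma 3.1.** *For small $\delta>0$ there is a radial solution $\Psi=\Psi_0+\Psi_1$ of $(-\partial_{TT}+\Delta)\Psi=\Psi^5$, of class $C^\infty$ on $\{0<T\le\frac18,\ T^2\le r\le T\}$, with*
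$$\Psi_0=\delta T\,(r^2-\delta^4T^4/3)^{-1/2},\qquad|\Psi_1|\le\delta T^{1/2}.$$
*In particular $\Psi\ge\delta T/2r$. For each fixed $C$, all $(T\partial_T)^j(r\partial_r)^l\Psi_1$ are $O(T^{1/2})$ on $r\le CT^2$.*

From now on $\Psi$ means $\Psi(\tilde T,\tilde r)$. For small $T$ it is defined on the part $|y|\ge1$ of the cone, and
$$
T\Psi=\delta\tau\,(|y|_\gamma^2-\delta^4\tau^4/3)^{-1/2}+O_*(T^{3/2}),\qquad\tau=\gamma^{-1}+\gamma cTy_1 . \tag{3.1}
$$

Put $\sigma=\gamma(\tilde T+\tilde r)=T(1+T\ell)$, where $\ell=\gamma^2cy_1+\gamma|y|_\gamma$. Any function $f(\sigma)/\tilde r$ is a free wave of speed one for $y\neq0$. Its gradient therefore solves the linear elastic equation. Define
$$
w^0=\nabla_x\frac{\sigma^3}{\tilde r},\qquad w^j=\nabla_x\partial_{x_j}\frac{\sigma^5}{\tilde r}\quad(j=1,2,3),\qquad w^4=\nabla_x\frac{\sigma^3}{\tilde r\log(1/\sigma)} .
$$
Their profiles are
$$
Tw^0=\nabla_y\frac{(1+T\ell)^3}{|y|_\gamma},\qquad Tw^j=\nabla_y\partial_{y_j}\frac{(1+T\ell)^5}{|y|_\gamma},\qquad Tw^4\equiv s\,Tw^0 . \tag{3.2}
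$$

Fix a radial cutoff $0\le\vartheta(y)\le1$ which equals $1$ near $\{|y|\le1\}$, is positive for $|y|<2$, and vanishes for $|y|\ge2$. Let $U_e$ be the list consisting of:

- the scalar field $\psi=\vartheta T^{-1}+(1-\vartheta)\Psi$, whose profile $Q_0=T\psi$ is positive;
- the five elastic fields $(1-\vartheta)w^j$, $0\le j\le4$;
- the five elastic *markers* $T^{-1}\vartheta e_1$, $T^{-1}\vartheta e_2$, $T^{-1}\vartheta e_3$, $T^{-1}\vartheta y$ and $T^{-1}\vartheta se_1$.

We also fix the amplitudes of the oscillating fields. Choose $\xi\in C_c^\infty(\frac12,2)$ with $\sum_{j\ge0}\xi(2^jd)^2=1$ for $0<d\le1$. Put
$$
\omega_j=2^{j^2},\qquad\chi_j=\omega_j^{-1}\sqrt b\,\xi(2^jd),\qquad\chi_+=\sum_{j\text{ even}}\chi_j,\qquad\chi_-=\sum_{j\text{ odd}}\chi_j .
$$
The terms in each sum have disjoint supports, and $\sum_j\omega_j^2\chi_j^2=b$. Every derivative of $\chi_\pm$ is $O(\sqrt b\,d^n)$ for all $n$. Let $U_a$ be the auxiliary list of the fields $T^{-1}\chi_\pm p$, $p\in\mathcal P$.

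**Lemma 3.2.** *For the combined list $(U_e,U_a)$, the entries of $\varphi$ and $\Omega$, and the function $\mathcal N\cdot Q-Q_0^6$, belong to $\mathcal A$. The tensors $\varphi,\Omega$ are invariant under the reflections of $y_2$ and of $y_3$. Writing $\varphi=\varphi_idy_i+\varphi_sds$, we have*
$$\int\varphi_1\,dy\equiv0,\qquad\int y_i\varphi_i\,dy\equiv0 . \tag{3.3}$$

**Proof.** For $|y|\ge2$ we have $N[U_e]=(\psi^5,0)$, and the contributions of $U_a$ are quadratic in $\chi_\pm$. This gives the first claim. The reflections permute the fields up to sign, which gives the second.

We prove (3.3) one field at a time. By (3.1) and (3.2), each profile satisfies $Q\equiv Q^0+TQ^1$ or $Q\equiv s(Q^0+TQ^1)$, where $Q^0,Q^1$ are functions of $y\in\mathbb R^3$. They have opposite parities under $y\mapsto-y$, and $|\partial^\alpha Q^j|\lesssim(1+|y|)^{j-1-|\alpha|}$. By (2.1), $\varphi_i\equiv\varphi_i^0+T\varphi_i^1$, up to a factor $s^2$ in the second case, where
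$$
\begin{aligned}
\varphi^0_i&=LQ^0\cdot\partial_iQ^0-\tfrac16\partial_i(LQ^0\cdot Q^0),\\
\varphi^1_i&=\mathcal N^1\cdot\partial_iQ^0+LQ^0\cdot\partial_iQ^1-\tfrac16\partial_i(\mathcal N^1\cdot Q^0+LQ^0\cdot Q^1),
\end{aligned}
$$
and $\mathcal N^1=LQ^1+4v\cdot\nabla\Lambda Q^0$. These expansions hold on every compact set, so $\varphi^0$ and $\varphi^1$ vanish for $|y|\ge3$. (For $w^4$ they coincide with those of $w^0$.)

By parity, $\int\varphi_1^0=\int y_i\varphi_i^1=0$. Since $L$ is symmetric, integration by parts gives
$$
\int y_i\varphi_i^0=\int LQ^0\cdot\Lambda Q^0,\qquad\int\varphi_1^1=4c\int\partial_1\Lambda Q^0\cdot\partial_1Q^0 .
$$
The boundary terms at radius $r$ are $O(1/r)$. Both integrals vanish, because $\int LQ\cdot Q$ and $\int|\partial_1Q|^2$ are invariant under the scaling generated by $\Lambda$. ∎

The next lemma says that, near the core, the direction of $U$ determines the point $(y,s)$. Write $u=(u^A)_A$.

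**Lemma 3.3.** *There is $r_0>3$ such that the following holds for small $s_0$. Let $Z=\{|y|\le r_0\}\times[0,s_0]$. Let $U$ be obtained from $U_e$ by adding elastic fields with smooth profiles supported in $|y|\le3$.*

(i) *The map $(O,y,s)\mapsto Ou/\psi$ is an embedding of $O(3)\times Z$.*

(ii) *Let $\Gamma_{out}$ be the closure of the set of values of $Ou/\psi$, $O\in O(3)$, at the points of the cone with $|y|\ge r_0$ and $s\le s_0$. Then $\Gamma_{out}$ is compact and disjoint from the image $\Gamma_{in}$ of $\{|y|\le3\}$ under the map in (i).*

**Proof.** On the cone, $\psi\gtrsim\tilde T/\tilde r$ for $|y|\ge2$. Also $|w^0|+|w^4|\lesssim\tilde T^3/\tilde r^2$, and $|w^j|\lesssim\tilde T^5/\tilde r^3$ for $j=1,2,3$. Thus $|u|/\psi\lesssim1/|y|$ for $|y|\ge3$. On $\Gamma_{in}$, either a marker is nonzero, or $2\le|y|\le3$ and $|w^0|/\psi\gtrsim1$. So (ii) holds for large $r_0$.

The markers distinguish $|y|<2$ from $|y|\ge2$. Where $|y|<2$, the first three markers form an invertible matrix. Applying its inverse to the other two gives $y$ and $se_1$. These are unchanged by $O$ and by division by $\psi$, and they determine $(y,s)$ smoothly. The matrix then determines $O$.

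For $2\le|y|\le r_0$, use the matrix $B=(w^1,w^2,w^3)$ in the same way. By (3.2), $TB=\nabla^2|y|_\gamma^{-1}+O_*(T)$, which is invertible. Euler's identity gives
$$-2B^{-1}(w^0,w^4)=(y,sy)+O_*(T).$$
For small $s_0$ this is a $C^1$-small perturbation of an embedding. ∎

## 4. The conservation laws

Put $\beta=v+\eta y$ and $\eta'=\partial_s\eta$. We use the frame
$$E_0=\lambda(\partial_t+\beta\cdot\nabla_x)=\kappa\partial_s,\qquad E_k=\lambda\partial_{x_k}=\partial_{y_k}.$$
Let $X=(P,R,J,\rho)$ consist of two vectors $P,J$, a trace-free matrix $R$ and a scalar $\rho$, all functions of $(y,s)$. Define a $(1,1)$-tensor $S$ by
$$
\lambda^3SE_i=P_iE_0+(R_{ki}-\rho\delta_{ki})E_k,\qquad\lambda^3SE_0=\kappa J_kE_k . \tag{4.1}
$$

**Lemma 4.1.** *We have $\operatorname{tr}S=-3\lambda^{-3}\rho$. The conditions $\operatorname{div}S-\frac13d\operatorname{tr}S=-\lambda^{-3}\varphi$ and $S^k_i-S^i_k=\lambda^{-3}\Omega_{ki}$ are equivalent to*
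$$
\begin{aligned}
\kappa\partial_sP_i+\partial_kR_{ki}&=-\varphi_i,\\
\partial_kJ_k+\partial_s\rho-\eta'\,y\cdot P&=-\varphi_s,\\
R-R^T+\beta\wedge P&=\Omega .
\end{aligned} \tag{4.2}
$$

**Proof.** The trace is read off from (4.1). The spatial Cartesian components are $S^k_i=\lambda^{-3}(R_{ki}-\rho\delta_{ki}+\beta_kP_i)$, which gives the last line.

For the other two lines, use $(\operatorname{div}S)(E)=\operatorname{div}(SE)-\operatorname{tr}(S\,\nabla E)$. With $e^0=dt/\lambda$, direct computation gives
$$
\operatorname{div}(\lambda^{-3}E_0)=\eta\lambda^{-3},\quad\operatorname{div}(\lambda^{-3}E_k)=0,\quad\nabla E_i=\eta\,e^0\otimes E_i,\quad\nabla E_0=\eta\,\mathrm{Id}+\kappa\eta'\,e^0\otimes y_kE_k .
$$
Hence
$$
\begin{aligned}
\lambda^3(\operatorname{div}S)(E_i)&=\kappa\partial_sP_i+\partial_kR_{ki}-\partial_i\rho,\\
\lambda^3(\operatorname{div}S)(E_0)&=\kappa\partial_kJ_k+3\eta\rho-\kappa\eta'y\cdot P .
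\end{aligned}
$$
The term $-\frac13d\operatorname{tr}S$ adds $\partial_i\rho$ to the first expression and $\kappa\partial_s\rho-3\eta\rho$ to the second. ∎

**Lemma 4.2.** *Let $\varphi$ and the antisymmetric $\Omega$ have entries in $\mathcal A$, be invariant under the reflections of $y_2$ and $y_3$, and satisfy (3.3). Then (4.2) has a solution with entries in $\mathcal A$. It vanishes at $s=0$ if $\varphi$ and $\Omega$ do.*

**Proof.** Fix a radial bump $\varpi\ge0$ supported in the unit ball, with integral one. We take
$$
P=\varpi(y)\big[q_1(s)e_1+q_2(s)y+q_3(s)(y-3y_1e_1)\big].
$$
The last line of (4.2) fixes the antisymmetric part of $R$. By Lemma 2.1(ii), the first line can then be solved for the symmetric part, provided that
$$
\int Y_i(\varphi_i+\kappa\partial_sP_i)\,dy=\frac12\int(\Omega-\beta\wedge P)_{ki}\,\partial_kY_i\,dy \tag{4.3}
$$
for every conformal Killing field $Y$. By the reflection symmetry we need only consider $Y=e_1$, $Y=y$ and $Y=2y_1y-|y|^2e_1$.

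For the first two fields, (4.3) reads
$$\kappa q_1'=-\int\varphi_1,\qquad\kappa q_2'\int\varpi|y|^2=-\int y_i\varphi_i .$$
By (3.3) these have smooth solutions vanishing at $s=0$.

For the third field, parity shows that $q_2$ and $q_3$ enter (4.3) only through the term $-2c(q_2+q_3)\int\varpi\,(y_2^2+y_3^2)$ on the right. This determines a smooth $q_3$.

Finally take $\rho=\varpi\,q_4(s)$, with $q_4(0)=0$ and $q_4'=\int(\eta'y\cdot P-\varphi_s)\,dy$. Then Lemma 2.1(i) with $n=0$ gives $J$. The last assertion is clear from the construction. ∎

To realize $S$ by real fields we need a positivity condition. We obtain it by adding a large multiple of the following solution.

**Lemma 4.3.** *With $\varphi=\Omega=0$, system (4.2) has a solution $X^*$ such that $X^*/b$ is smooth on $\{|y|\le3\}$ and equals $(av,0,0,1)$ at $s=0$. Here $a$ is the number in Lemma 2.2.*

**Proof.** For a smooth function $\nu(d)$, put $Y=b\,\nu(d)\,(y\otimes y-\frac13|y|^2I)$. Then
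$$
\operatorname{div}Y+by=\frac{b\,y}{d^2}\Big[d^2+\tfrac{10}3d^2\nu-\tfrac43(1-d)(\nu+d^2\nu')\Big].
$$
The Taylor coefficients of $\nu$ at $d=0$ can be chosen recursively so that the bracket vanishes to infinite order. By Borel's lemma, we may therefore assume that $\operatorname{div}Y+by\in\mathcal A^3$.

Now set
$$
P=ab\beta,\qquad R=a\kappa\eta'Y,\qquad J=0,\qquad\rho=b\big(1+a\eta\,v\cdot y+\tfrac a2\eta^2|y|^2\big).
$$
The last two lines of (4.2) hold with zero right-hand side. The first holds with the error $a\kappa\eta'(by+\operatorname{div}Y)$. This error satisfies the hypotheses of Lemma 4.2 and vanishes at $s=0$, so that lemma removes it. ∎

**Theorem 4.4.** *For small $s_0$, one can add to $U_e$ finitely many elastic fields, with smooth profiles supported in $|y|\le3$, so that the resulting list $U$ satisfies*
$$D[U]=0,\qquad M[U]=0,\qquad\mathcal N\cdot Q\ge Q_0^6 .$$

**Proof.** Let $X'$ be given by Lemma 4.2 for the data of Lemma 3.2. Put $X=K^2X^*+X'$, with $K$ large. Then $X$ solves (4.2) with the same data. Let $S$ be the tensor (4.1).

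We look for positive definite quadratic forms $H^p$ in the variables $(y,s)$, smooth on $\{|y|\le3\}\times[0,s_0]$, such that
$$S=K^2\lambda^{-1}b\sum_{p\in\mathcal P}g_pH^p. \tag{4.4}$$
In the frame $E_0,E_k$, this says
$$
\begin{aligned}
\sum_p\big(\beta_kH^p_{ki}-\kappa H^p_{si}\big)&=\frac{P_i}{K^2b},&
\sum_p\big((A_p-\beta\otimes\beta)_{kl}H^p_{li}+\kappa\beta_kH^p_{si}\big)&=\frac{R_{ki}-\rho\delta_{ki}}{K^2b},\\
\sum_p\big(\beta_kH^p_{ks}-\kappa H^p_{ss}\big)&=0,&
\sum_p\big((A_p-\beta\otimes\beta)_{kl}H^p_{ls}+\kappa\beta_kH^p_{ss}\big)&=\frac{J_k}{K^2b}.
\end{aligned}
$$
This is a pointwise linear system with smooth coefficients and smooth right-hand side.

At $s=0$, the first row is the map $\Pi$ of Lemma 2.2, applied to the spatial blocks of the $H^p$. The second row has the form of one column of $\Pi$, applied to the mixed entries. So the system is surjective at $s=0$, and it has a smooth bounded right inverse for small $s_0$.

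The forms $h_p^*+ds^2$ solve the system up to an error $O(s_0)+O(K^{-2})$. We choose $s_0$ small and then $K$ large, and correct this error with the right inverse. This gives positive definite $H^p$.

Extend each $H^p$ to a Riemannian metric on a four-dimensional torus. Nash's theorem [N] states that every smooth compact Riemannian manifold embeds smoothly and isometrically in some $\mathbb R^n$. It gives smooth functions $\Phi_{p,l}(y,s)$ with $H^p=\sum_{l=1}^nd\Phi_{p,l}^2$.

We add to $U_e$ the real and imaginary parts of the fields
$$
\frac p{T\sqrt n}\sum_{j\text{ even}}\chi_j\,e^{iK\sqrt n\,\omega_j\Phi_{p,l}},\qquad\frac p{T\sqrt n}\sum_{j\text{ odd}}\chi_j\,e^{iK\sqrt n\,\omega_j\Phi_{p,l}},\qquad p\in\mathcal P,\ 1\le l\le n .
$$
On the support of $\chi_j$ we have $d\approx2^{-j}$ and $\sqrt b\le e^{-2^{j-2}}$, while each derivative costs at most $2^{O(j^2)}$. Hence the profiles are smooth and flat at $|y|=3$.

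Apply Lemma 2.3 to each pair and sum. The amplitude terms add up to those of $U_a$. Since $\sum_j\omega_j^2\chi_j^2=b$, the tensors add up to (4.4). Lemma 4.1 now gives $D[U]=M[U]=0$.

Finally, Lemmas 2.3, 3.2 and 4.1 give $\mathcal N\cdot Q=Q_0^6+f+3\rho$, where $f\in\mathcal A$ does not depend on $K$. For small $s_0$ and large $K$ we have $\rho\ge K^2b/2$, and so $f+3\rho\ge0$. ∎

## 5. Proof of the main result

Let $U=T^{-1}Q$ be given by Theorem 4.4. We construct $F$ by the method of [T, Section 3], adapted to rotations.

**The potential.** Put $F_0=\psi^6/6$. Then $N[U]=\nabla F_0(U)$ for $|y|\ge3$.

On $O(3)\times Z$, let $\hat Q$ and $\hat{\mathcal N}$ be obtained by applying $O$ to the elastic components of $Q$ and $\mathcal N$. Put
$$G=\hat{\mathcal N}-\nabla F_0(\hat Q),\qquad V=\tfrac16\,G\cdot\hat Q .$$
Both vanish for $|y|\ge3$, and $V\ge0$. Moreover
$$G\cdot d\hat Q=dV. \tag{5.1}$$
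Indeed, in the directions of $Z$ this is $D[U]=0$, and in the directions of $O(3)$ it is $M[U]=0$. It holds at $s=0$ by continuity.

Extend $\hat Q,G,V$ smoothly to a slightly larger open manifold. By Lemma 3.3(i) and the tubular neighbourhood theorem, there is a smooth map $\pi$ with $\pi(\hat Q(z))=z$. It is defined on a conic neighbourhood of $\hat Q(O(3)\times Z)$ and is homogeneous of degree zero. For $w=(\psi,u)$ in this neighbourhood, put $\alpha=\psi/Q_0(\pi(w))$ and
$$
F_1(w)=\alpha^6V(\pi)+\alpha^5G(\pi)\cdot\big(w-\alpha\hat Q(\pi)\big),\qquad\pi=\pi(w).
$$
This function is homogeneous of degree six. At $w=\hat Q(z)$ with $z\in O(3)\times Z$, it equals $V(z)$. By (5.1) and the definition of $V$, its differential there is
$$
G\cdot dw+(6V-G\cdot\hat Q)\,d\alpha+(dV-G\cdot d\hat Q)\,d\pi=G\cdot dw .
$$

By Lemma 3.3(ii), choose a smooth cutoff $\theta_1(u/\psi)$ which equals $1$ near $\Gamma_{in}$, is supported where $F_1$ is defined, and vanishes near $\Gamma_{out}$. Put $F_2=F_0+\theta_1F_1$. At the points $\hat Q(z)$ with $|y|\ge3$, both $F_1$ and $\nabla F_1$ vanish. Therefore
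$$\nabla F_2(\hat Q)=\hat{\mathcal N}\ \text{ on }O(3)\times Z,\qquad F_2=F_0\ \text{ near }\Gamma_{out}.$$

Let $\Gamma$ be the union of $\Gamma_{out}$ and the image of $O(3)\times Z$. It is compact and $O(3)$-invariant, and $F_2\ge F_0>0$ on the rays through it. Choose a compactly supported cutoff $0\le\theta_2(u/\psi)\le1$, equal to $1$ near $\Gamma$ and supported where $F_2>0$, and extend it by zero to $\psi\le0$. Let $F$ be the average over $O(3)$ of
$$\theta_2F_2+(1-\theta_2)|w|^6.$$
Then $F$ is admissible. The gradient of $F_2$ is already equivariant along $\Gamma$, so averaging does not change it there.

By homogeneity, $N[U]=\nabla F(U)$ throughout the cone $|x|\le T\le T_0=e^{-1/s_0}$. Thus $U$ solves (1.1), and $\psi(t,vt)=1/|t|$ by construction.

**The travelling wave.** Put $Q_*(y)=Q(y,0)$. This is the $C^\infty_{loc}$ limit of the profiles on all of $\mathbb R^3$. It is nonzero, and by (3.1) and (3.2) it has the stated decay. Letting $s\to0$ in $\mathcal N=\nabla F(Q)$ and using (2.1), we get $LQ_*=\nabla F(Q_*)$. Hence $Q_*(x-vt)$ solves (1.1).

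**Blow-up.** The data of $U$ at $t=-T_0$ are smooth on the closed ball $|x|\le T_0$. Extend them to $C_c^\infty(\mathbb R^3)$. For a unit vector $n$, the Cauchy–Schwarz inequality gives
$$
|\mu\,\partial_nu+(1-\mu)\,n\operatorname{div}u|^2\le\mu|\nabla u|^2+(1-\mu)(\operatorname{div}u)^2 .
$$
So the linear energy flux through a backward cone of speed one is nonnegative. Since $\nabla F$ is locally Lipschitz, the usual energy estimate and Gronwall's inequality give uniqueness of $C^2$ solutions in such cones.

A $C^2$ solution on $[-T_0,0]\times\mathbb R^3$ with the extended data would therefore agree with $U$ in the cone. This is impossible, because $\psi(t,vt)$ is unbounded as $t\to0^-$. Theorem 1.1 is proved. ∎

## Appendix A. The exterior radial problem

We prove Lemma 3.1. Write $t=-T$ and work on $\{T>0,\ 0\le r\le T\}$.

A direct computation gives $\Delta\Psi_0=\Psi_0^5$. Let $\zeta=\zeta_1(r/T^2)\zeta_2(T)$ be a smooth cutoff, supported in $\{r\ge T^2/2,\ T\le\frac14\}$ and equal to $1$ on $\{r\ge T^2,\ T\le\frac18\}$. It suffices to solve
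$$
(\partial_{tt}-\partial_{rr})(r\Psi_1)=h[\Psi_1]:=-\zeta r\big(\partial_{tt}\Psi_0+(\Psi_0+\Psi_1)^5-\Psi_0^5\big). \tag{A.1}
$$
We use the seminorms
$$|f|_k=\sup T^{k-1/2}|\partial_t^kf|,\qquad[h]_k=\sup T^{k-5/2}r^2|\partial_t^kh| .$$

**The linear estimate.** Let $h$ be supported in $\operatorname{supp}\zeta$, and extend it oddly in $r$. For $|r|\le T$, put
$$
I(t,r)=\int_0^\infty h(t-\sigma,r+\sigma)\,d\sigma,\qquad I_0=\int_0^\infty h(-\sigma,\sigma)\,d\sigma ,
$$
and define
$$\mathcal Gh=\frac1{2r}\int_{-r}^r\big(I(t,r')-I_0\big)\,dr'.$$
By d'Alembert's formula, $(\partial_{tt}-\partial_{rr})(r\mathcal Gh)=h$. We claim that
$$
|I-I_0|_0\le C([h]_0+[h]_1),\qquad|I|_k\le C[h]_k\quad(k\ge1), \tag{A.2}
$$
with $C$ independent of $k$. The same bounds then hold for $\mathcal Gh$ and for $\partial_r(r\mathcal Gh)$.

In $\partial_t^kI$, the range $\sigma\le2T$ contributes at most
$$[h]_k\,(3T)^{5/2}T^{-k}\int_{|r'|\ge T^2/2}\frac{dr'}{r'^2}\le C[h]_kT^{1/2-k}.$$
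For $\sigma\ge2T$ we have $r+\sigma\ge(T+\sigma)/3$. If $k\ge1$, the integrand is then at most $9[h]_kT^{1/2-k}$, on an interval of length at most $\frac14$. This proves the second bound.

For the first bound, use $r'=r+\sigma$ as the variable in $I$, and $r'=\sigma$ in $I_0$. The parts with $r'\le T$ are $O([h]_0T^{1/2})$, by the estimate above and by $|h(-\sigma,\sigma)|\le[h]_0\sigma^{1/2}$. The remaining difference is
$$
\int_T^\infty\big(h(t+r-r',r')-h(-r',r')\big)\,dr' .
$$
Since $|t+r|\le2T$, it is at most $CT[h]_1\int_0^{1/4}r'^{-1/2}dr'$. It vanishes for $T\ge\frac14$. This proves (A.2).

**The iteration.** On $\operatorname{supp}\zeta$ we have $T^2\le2r$ and $r\le T$. Because $\partial_{tt}(\delta T/r)=0$,
$$
|\partial_t^k\Psi_0|\lesssim_k\delta T^{1-k}r^{-1},\qquad|\partial_t^{k+2}\Psi_0|\lesssim_k\delta^5T^{3-k}r^{-3}.
$$
Suppose that $|f|_0,|f|_1\le\delta$, and likewise for $f'$. Then $|\Psi_0|+|f|\lesssim\delta T/r$. Also $r(T/r)^4T^{1/2}\le2T^{5/2}r^{-2}$. Leibniz's rule therefore gives
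$$
\sum_{k\le1}\big[h[f]\big]_k\le C\delta^5,\qquad\sum_{k\le1}\big[h[f]-h[f']\big]_k\le C\delta^4\sum_{k\le1}|f-f'|_k ,
$$
and, for $k\ge2$,
$$
\big[h[f]\big]_k\le C\delta^4|f|_k+C_k\big(|f|_0,\dots,|f|_{k-1}\big).
$$
Here $C$ is independent of $k$, because $\partial_t^kf$ occurs only in the term $-5\zeta r(\Psi_0+f)^4\partial_t^kf$.

For small $\delta$, the map $f\mapsto\mathcal Gh[f]$ is thus a contraction on $\{|f|_0,|f|_1\le\delta\}$. By induction on $k$, its iterates starting from zero are bounded in every $|\cdot|_k$. The limit $\Psi_1$ solves (A.1) and satisfies $|\Psi_1|\le\delta T^{1/2}$. All the seminorms of $\Psi_1$ and of $\partial_r(r\Psi_1)$ are finite.

Higher derivatives in $r$ are obtained from (A.1), which gives smoothness up to $r=T$. When $r\approx T^2$, write (A.1) as
$$r\partial_{rr}(r\Psi_1)=r^2\partial_{tt}\Psi_1-rh.$$
Here $r^2\lesssim T^2$ and $|rh|\lesssim T^{1/2}$. Induction on $l$ gives $(T\partial_T)^j(r\partial_r)^l\Psi_1=O(T^{1/2})$. ∎
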